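\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Area}{Area}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dbar}{\bar\partial}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Exponential series represent all discrete holomorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every discrete holomorphic function on a rhombic tiling of the plane is an
absolutely convergent series of discrete exponentials, whatever its growth
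and whatever the slopes and angles of the rhombi. Among simply connected
critical maps, this property characterizes the convex ones. We determine
which sets of exponentials suffice, and the optimal order of growth of the
series.
\end{abstract}

\section{Introduction}
Discrete holomorphy on rhombic lattices goes back to Duffin~\cite{Duf}. A
\emph{critical map} will be a locally finite decomposition $\diamondsuit$ of
a simply connected surface into quadrilaterals, with a map
$Z:\diamondsuit_0\to\C$ on the vertices which sends each face to a positively
oriented rhombus of side $1$. It may be infinite and may have a boundary. We
call it a \emph{tiling} when $Z$ identifies the surface with the whole plane.
A function $f$ on $\diamondsuit_0$ is \emph{discrete holomorphic} if, on each
face $(x,y,x',y')$,
\begin{equation}\label{eq:CR}
\frac{f(y')-f(y)}{Z(y')-Z(y)}=\frac{f(x')-f(x)}{Z(x')-Z(x)}.
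\end{equation}
The basic examples are the \emph{discrete exponentials}
\begin{equation}\label{eq:exp}
x\mapsto e_x(z)=\prod_k\frac{z+\alpha_k}{z-\alpha_k},
\end{equation}
where the $\alpha_k$ are the edge vectors of a path from a fixed origin $O$
to $x$. They lie on the unit circle $\T$. Let
$m(p)\in\{0,1,\ldots,\infty\}$ be the supremum of the orders of the poles of
the $e_x$ at $p\in\T$, and $P=\{p:m(p)>0\}$. The parameter $z$ ranges over
$\hat\C\setminus P$.

Mercat~\cite{M} proved that on a \emph{finite} map which is combinatorially
convex (Def.~\ref{def:convex}), exponentials provide a basis of the solutions
of~\eqref{eq:CR}. Kenyon~\cite{Ken} asked whether they account for all the
solutions on an infinite graph, see~\cite[Sec.~5.4]{BS}. Bobenko, Mercat and
Suris~\cite{BMS}, \cite[Thm.~5.9]{BS} wrote $f$ as a contour integral of
exponentials under two hypotheses: the tiling has finitely many slopes, and
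$f$ grows at most exponentially. Exponential growth on the square lattice had
been treated by Zeilberger~\cite{Zei}, and the recent operator theory
of~\cite{AKTV,AFV} also concerns finitely many slopes. We remove both
hypotheses. An \emph{expansion} of $f$ is an identity
\begin{equation}\label{eq:expansion}
f(x)=\sum_j c_j\,e_x(z_j),\qquad A(x):=\sum_j|c_j\,e_x(z_j)|<\infty,
\end{equation}
valid at every vertex. We call $A$ its \emph{majorant}. Our main result is

\begin{theo}\label{th:main}
On a critical map, finite or infinite, the following are equivalent:
\begin{enumerate}
\item[(a)] the map is convex;
\item[(b)] every discrete holomorphic function has an expansion;
\item[(c)] the span of the exponentials is dense in the discrete holomorphic
functions, for point-wise convergence.
\end{enumerate}
They hold for every tiling.
\end{theo}

The parameters $z_j$ can be prescribed in advance, exactly as follows.

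\begin{theo}\label{th:sets}
Let $\diamondsuit$ be convex and $\Lambda\subset\hat\C\setminus P$. Every
discrete holomorphic function has an expansion with all $z_j\in\Lambda$ if
and only if
\begin{equation}\label{eq:Lambda}
\#\Lambda\geq 1+\sum_p m(p)\qquad\text{and}\qquad
\sum_{p\notin\overline\Lambda}m(p)<\infty .
\end{equation}
\end{theo}

On a finite map this is Mercat's theorem. On a tiling, it says that $\Lambda$
must accumulate at the slopes of all but finitely many train-tracks, oriented
away from $O$. Any one point can then be removed from $\Lambda$, so the
coefficients are never unique.

It remains to compare $A$ with $f$. On a tiling we identify $x$ with $Z(x)$
and take $O=0$. Let $d(\cdot,\cdot)$ be the combinatorial distance, $B_n$ the
ball of radius $n$ about $O$, $N_n=\#B_n$ and $M_n=\max(1,\max_{B_n}|f|)$.
The \emph{type} of $f$ is $\limsup_{|x|\to\infty}\log|f(x)|/|x|$.

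\begin{theo}\label{th:growth}
Let $f$ be discrete holomorphic on a tiling, and write $d=d(O,x)$.
\begin{enumerate}
\item[(i)] There is an expansion of $f$ with
\[
A(x)\leq|f(O)|+C\,\bigl(N_{5d}^{\,7}\,M_{5d}\bigr)^{d},
\]
$C$ being an absolute constant. In particular, if the degrees are bounded and
$\log M_n=O(n^s)$ with $s\geq1$, then $\log A(x)\leq O(d^{s+1})$.
\item[(ii)] If the type of $f$ is less than $1$, then $f$ has an expansion
whose majorant has finite type. Moreover, for $\rho>1$ close to $1$,
\begin{equation}\label{eq:contour}
f(x)=f(O)+\frac1{2\pi i}\left(\oint_{|z|=\rho}-\oint_{|z|=1/\rho}\right)
e_x(z)\,G(z)\,dz,
\end{equation}
with $G$ holomorphic near the two circles and independent of $x$.
\item[(iii)] The exponent $s+1$ and the threshold $1$ are optimal. For all
$s\geq1$ and $\tau>1$, some tiling with angles bounded below carries a
discrete holomorphic $f$, with $|f(x)|\leq Ce^{\tau|x|^s}$, all of whose
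expansions satisfy $\limsup\log A(x)/d^{s+1}>0$. Some tiling carries one of
type $1$, all of whose expansions satisfy $\limsup\log A(x)/d=\infty$.
\end{enumerate}
\end{theo}

The lower bounds in (iii) hold for integrals against arbitrary measures too.
So with infinitely many slopes, a function of exponential growth need not be
an integral over a contour at positive distance from the poles, and (ii)
gives the exact range of types for which this conclusion of~\cite{BMS}
survives on all tilings.

The plan is the following. Sec.~\ref{sec:Exp} identifies the span of the
rational functions $e_x$, and represents its linear forms by series.
Sec.~\ref{sec:Cvx} deals with train-tracks and convexity, and proves
Theorems~\ref{th:main} and~\ref{th:sets}. Theorem~\ref{th:growth} is proved
in Sec.~\ref{sec:Growth}. Kenyon works with a more general $\dbar$ operator,
on bipartite isoradial graphs. The appendix obtains expansions in that
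setting as well, and gives two consequences for discrete polynomials.

\section{Exponential}\label{sec:Exp}
\subsection{Levels}
The function~\eqref{eq:exp} is the $\Exp({:}\lambda{:}\,x)$ of~\cite{M}, with
$z=2/\lambda$. It satisfies~\eqref{eq:CR}: on a face with sides
$\alpha,\beta$ at $x$, both quotients equal
$2z\,e_x/((z-\alpha)(z-\beta))$. We have $e_x(\infty)=1$ and
$1/e_x(z)=e_x(-z)$.

\begin{defi}
For $p\in\T$, the \emph{level} $\ell_p(x)$ is the order of the pole of $e_x$
at $p$, a zero counting negatively. We denote by $R$ the space of rational
functions which are regular on $\hat\C\setminus\T$ and have a pole of order
at most $m(p)$ at each $p\in\T$.
\end{defi}

Along an edge of vector $\alpha$, the level $\ell_\alpha$ increases by one,
$\ell_{-\alpha}=-\ell_\alpha$ decreases by one, and the others do not change.

\begin{prop}\label{prop:span}
If $V$ is a finite connected set of vertices, the $e_x$, $x\in V$, span the
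space of rational functions regular on $\hat\C\setminus\T$ whose pole at each
$p\in\T$ has order at most $\max_V\ell_p$. Hence the $e_x$,
$x\in\diamondsuit_0$, span $R$.
\end{prop}
\begin{proof}[Proof \ref{prop:span}]
If $V=\{x\}$, the quotient of such a function by $e_x$ has no pole and is
constant. Add to $V$ a vertex $x'$, reached from $V$ by an edge of vector
$\alpha$. Only $\max\ell_\alpha$ can change, and by at most one. If it does
not, $e_{x'}$ lies in the old space. If it does, the dimension grows by at
most one and $e_{x'}$ does not lie in the old space.
\end{proof}

\subsection{Integration}
On an edge, put $\int_{(v,w)}g\,df=\frac12(g(v)+g(w))(f(w)-f(v))$. Twice the
integral around a face is
\[
(g(x)-g(x'))(f(y)-f(y'))-(g(y)-g(y'))(f(x)-f(x')),
\]
which vanishes when $f$ and $g$ satisfy~\eqref{eq:CR}. Given a discrete
holomorphic $f$, we may therefore define the rational functions
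\[
G_x(z)=\frac1z\int_O^x e(z)^{-1}\,df .
\]
They are truncated Laplace transforms. Series of this kind, along the
coordinate axes, give the densities of~\cite{BMS}. On an edge $(v,w)$ of
vector $\alpha$,
\begin{equation}\label{eq:edge}
G_w-G_v=\frac{f(w)-f(v)}{2z}\left(\frac1{e_v}+\frac1{e_w}\right)
=\frac{f(w)-f(v)}{(z+\alpha)\,e_v}.
\end{equation}
This increment has all its poles on $\T$, and its order of vanishing at
$p\in\T$ is at least $\min(\ell_p(v),\ell_p(w))$. At infinity
$G_x=(f(x)-f(O))/z+O(z^{-2})$, so that
\begin{equation}\label{eq:res}
f(x)-f(O)=\frac1{2\pi i}\oint_{|z|=2}e_xG_x\,dz=\sum_{p\in\T}\Res_p(e_xG_x).
\end{equation}
All our representations come from~\eqref{eq:res}, by replacing $G_x$ with
something independent of $x$.

\subsection{Series}
The next statement holds for any $m:\T\to\{0,1,\ldots,\infty\}$ with
countable support $P$. The proof follows the classical method of
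Eidelheit~\cite{Eid} for infinite linear systems.

\begin{prop}\label{prop:moment}
Let $\Lambda\subset\hat\C\setminus P$. Every linear form $L$ on $R$ can be
written $L(r)=\sum_jc_j\,r(z_j)$, with $z_j\in\Lambda$ and absolute
convergence for all $r\in R$, if and only if~\eqref{eq:Lambda} holds.
\end{prop}
\begin{proof}[Proof \ref{prop:moment}]
The first condition is necessary because $\dim R=1+\sum m(p)$. If the second
fails, $R$ contains linearly independent $r_1,r_2,\ldots$ bounded by $1$ on
$\Lambda$. Take $L$ with $L(r_k)=k$. A representation would give
$k\leq\sum|c_j|$ for all $k$, and this sum is finite since $1\in R$.

Assume~\eqref{eq:Lambda}. Choose $m_0\leq m_1\leq\cdots$, non negative and of
finite sum, increasing to $m$, with $m_0=m$ outside $\overline\Lambda$. The
corresponding spaces $R_n$ exhaust $R$. A non zero element of $R_n$ has fewer
than $\dim R_n\leq\#\Lambda$ zeros outside $P$, so evaluations at points of
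$\Lambda$ span the dual $R_n^*$. Choose nested bases of the $R_n$, and let
$w_n(z)$ be the sum of the moduli of the elements of the $n$-th one.

We claim that a form $L'\in R_{n+1}^*$ vanishing on $R_n$ is a finite
combination of evaluations on $\Lambda$ with $\sum|c_j|w_n(z_j)<2^{-n}$.
These combinations form a convex, balanced, absorbing subset of $R_{n+1}^*$.
If $L'$ were outside it, separation would give $r\in R_{n+1}$ with $L'(r)=1$
and $|r|\leq2^nw_n$ on $\Lambda$. This inequality bounds the order of the
pole of $r$ by $m_n(p)$ at each $p\in\overline\Lambda\cap P$. At the other
poles $m_n=m$. So $r\in R_n$ and $L'(r)=0$, a contradiction.

Now represent $L$ on $R_0$ by a finite combination. Once it is represented on
$R_n$, use the claim to correct the error on $R_{n+1}$. The sum of all the
corrections converges absolutely on each $R_k$, because $w_k\leq w_n$ for
$n\geq k$, and it represents $L$.
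\end{proof}

Integrals can also be turned into series, by an argument of Wolff~\cite{Wol}.

\begin{lemma}\label{lem:wolff}
Let $\sigma$ be continuous on $\C\setminus\T$, with
$\int|e_x\sigma|\,d^2z<\infty$ for all $x$. Then
$x\mapsto\int e_x\sigma\,d^2z$ has an expansion with
$A(x)\leq2\int|e_x\sigma|\,d^2z$.
\end{lemma}
\begin{proof}[Proof \ref{lem:wolff}]
Splitting $\sigma$ into four parts, it suffices to treat $\sigma\geq0$ with
the constant $1$. Almost everywhere, $\sigma$ is an increasing limit of
dyadic step functions, hence a positive combination of indicators of squares
contained in $\C\setminus\T$. Each square is a disjoint union of discs up to
a null set. So $\sigma=\sum b_j\mathbf 1_{D_j}$ almost everywhere, with
$b_j\geq0$. Take for $z_j$ the center of the disc $D_j$, put
$c_j=b_j\Area(D_j)$, and apply the mean value property.
\end{proof}

\section{Convexity}\label{sec:Cvx}
\subsection{Train-tracks}
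A \emph{train-track} is a class of oriented edges for the equivalence
generated by being parallel sides of a face. Its \emph{slope} is their common
vector.

\begin{defi}\label{def:convex}
A critical map is \emph{convex} if every level set $\{\ell_p=k\}$ is
connected.
\end{defi}

For finite maps, this is the form in which convexity is used
in~\cite[Sec.~4.3]{M}. It is equivalent to the connectedness of all the sets
$\{\ell_p\geq k\}$. In one direction, consecutive non empty levels are joined
by an edge. In the other, the subcomplexes spanned by $\{\ell_p\geq k\}$ and
$\{\ell_{-p}\geq-k\}$ cover the simply connected $\diamondsuit$, so if both
are connected, so is their intersection, by Mayer--Vietoris.

On a convex map, the algebraic number of crossings of a given train-track of
slope $p$, from $O$ to $x$, depends only on $\ell_p(x)$. So exactly one
train-track joins two consecutive levels, and $m(p)$ counts the train-tracks
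of slope $p$ which point away from $O$.

\subsection{Tilings}
The facts recalled in this paragraph are standard~\cite{Ken}. In a tiling,
draw a train-track $t$ of slope $p$ as the curve through the midpoints of its
edges. The function $\xi\mapsto\Im(\xi\bar p)$ is strictly monotone along it.
So it is a simple proper curve, with two open sides $t^-$ and $t^+$, its
edges pointing to $t^+$, and
\begin{equation}\label{eq:rays}
t^++\R_+p\subset t^+,\qquad t^--\R_+p\subset t^-.
\end{equation}
The steps of this curve are the slopes of the train-tracks it crosses. By
monotonicity no two steps are opposite, so two train-tracks cross at most
once. Each border of $t$ thus crosses only the train-tracks which separate
its ends, once each. A path which crosses $t$ twice can therefore be
shortened along a border of $t$. Hence a shortest path from $x$ to $y$
crosses exactly the train-tracks which separate $x$ from $y$, once each.

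For finitely many slopes the next result is contained in~\cite{BMS}. In
general some care is needed, because a train-track can be asymptotic to a
line parallel to its own slope.

\begin{prop}\label{prop:half}
In a tiling, the edge vectors of a shortest path lie in an open half-circle.
In particular every tiling is convex.
\end{prop}
\begin{proof}[Proof \ref{prop:half}]
Let the path go from $x$ to $y$.

\emph{No two of the vectors are opposite.} Otherwise there are train-tracks
$t,t'$ of equal slope with $t^+\cap t'^-$ and $t^-\cap t'^+$ non empty. Being
disjoint, they cut the plane into only three regions. After reversing both if
needed, $t^+\cap t'^+=\emptyset$. Rotate so that their slope is $1$.
By~\eqref{eq:rays}, the intervals $\Im t^+$ and $\Im t'^+$ are disjoint, say
the first above the second. Then $b=\inf_t\Im$ is finite. The half-plane
$\{\Im\leq b\}$ misses $t$ and contains $t'^+$, so it lies in $t^-$. Along
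the lower end of $t$ we have $\Re\to\pm\infty$. The sign is $+$, for
otherwise~\eqref{eq:rays} would put the line $\{\Im=b\}$ in the closure
of~$t^+$.

Choose $c\in t^+$ and $c'\in t'^+$ on one vertical line, and let $\Sigma$ be
the half-strip $[c,c']+\R_+$. Infinitely many rhombi of $t$ have their center
inside $\Sigma$. From such a center $\xi$, follow the other train-track, of
slope $q\notin\R$, starting in the direction $-1$. This curve makes no step
$+1$, so it enters neither $t^+$ nor $t'^+$, and misses the horizontal sides
of $\Sigma$. It stays to the left of the line $\xi+\R q$, and only a bounded
part of $\Sigma$ lies there. So it meets $[c,c']$. Infinitely many
train-tracks then meet this segment, against local finiteness.

\emph{For two of the vectors $p,q$, we never have $x=y+ap+bq$ with
$a,b\geq0$.} Let $t,t'$ be the corresponding train-tracks.
By~\eqref{eq:rays} we may suppose that $a,b>0$ and that $(p,q)$ is a positive
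basis. Let $\chi$ be affine on each rhombus, equal to $1$ at the vertices of
$t^+$ and to $0$ at the others. It is non decreasing in the direction $p$.
Define $\chi'$ likewise from $t'$. On the four successive sides of the
parallelogram $(y,\,y+ap,\,x,\,y+bq)$ we have $\chi=1$, $\chi'=0$, $\chi=0$
and $\chi'=1$. By Stokes' formula the integral of $d\chi\wedge d\chi'$ over
it is $\oint\chi\,d\chi'=-1$. But this form vanishes except on the rhombus
common to $t$ and $t'$, if any. There it is positive, since $(\chi,\chi')$
are coordinates in the basis $(p,q)$. This is a contradiction.

Measure arguments from the direction of $y-x$. By these two facts, the
arguments of the vectors lie in $(-\pi,\pi)$ and any two differ by less than
$\pi$. Finally, each $\ell_p$ is monotone along a shortest path, so its level
sets are connected.
\end{proof}

\subsection{Proof of the main result}
\begin{prop}\label{prop:dual}
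On a convex map, $L\mapsto(L(e_x))_x$ is a bijection from the linear forms on
$R$ onto the discrete holomorphic functions.
\end{prop}
\begin{proof}[Proof \ref{prop:dual}]
Injectivity is Prop.~\ref{prop:span}. Let $f$ be discrete holomorphic and
$p\in\T$. Two vertices $x,y$ are joined inside $\{\ell_p\geq k\}$, where
$k=\min(\ell_p(x),\ell_p(y))$, so~\eqref{eq:edge} gives
$G_x-G_y=O((z-p)^k)$. Taking $y=O$, we see that $G_x$ is regular at $p$ when
$\ell_p(x)\geq0$, and is $O((z-p)^{\ell_p(x)})$ otherwise. These Taylor
expansions are compatible, so there is a formal power series $g_p$ in $z-p$
with
\[
G_x-g_p=O\bigl((z-p)^{\ell_p(x)}\bigr)\qquad\text{for every }x.
\]
Then $\Res_p(e_xG_x)=\Res_p(e_xg_p)$, and by~\eqref{eq:res} the form
\[
L(r)=f(O)\,r(\infty)+\sum_p\Res_p(r\,g_p)
\]
satisfies $L(e_x)=f(x)$. The sum is finite for each $r$.
\end{proof}

\begin{proof}[Proof \ref{th:sets}]
Since the $e_x$ span $R$, an expansion of $x\mapsto L(e_x)$ is the same thing
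as a representation of $L$. Apply Props.~\ref{prop:dual}
and~\ref{prop:moment}.
\end{proof}

\begin{proof}[Proof \ref{th:main}]
Theorem~\ref{th:sets} with $\Lambda=\C\setminus\T$ shows that (a) implies
(b), which clearly implies (c). Tilings are convex by Prop.~\ref{prop:half}.

Suppose that some set $\{\ell_p\geq k\}$ is disconnected. Let
$x_0,\ldots,x_n$ be shortest among the paths joining two of its components.
Its ends have level $k$ and its other vertices have smaller level. The last
edge has vector $p$ and raises no maximum of a level along the path. By
Prop.~\ref{prop:span}, there is a relation $e_{x_n}=\sum_{j<n}a_je_{x_j}$,
which passes to the closed span of the exponentials.

The coefficient of $(z-p)^{-k}$ in the Laurent series of $e_x$ is a discrete
holomorphic function of $x$, null outside $\{\ell_p\geq k\}$. Keep it on the
component of $x_n$ and replace it by zero elsewhere, as for the special
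exponentials of~\cite{M}. The result $f$ is still discrete holomorphic,
because no face meets two components. It vanishes at $x_0,\ldots,x_{n-1}$ but
not at $x_n$, so (c) fails.
\end{proof}

\section{Growth}\label{sec:Growth}
In this section $\diamondsuit$ is a tiling. For a given $z$, put
$u=2z/(1+|z|^2)$ and $h(x)=\log|e_x(z)|$. Along an edge of vector $\alpha$,
$h$ increases by $\artanh\langle u,\alpha\rangle$, where
$\langle u,\alpha\rangle=\Re(u\bar\alpha)$.

\subsection{Detours}
To estimate $G_x-G_y$ we need a quantitative form of convexity. It holds with
no condition on the angles.

\begin{prop}\label{prop:detour}
For $z\in\C\setminus\T$, any two vertices $x,y$ are joined by a path all of
whose vertices $w$ satisfy
\[
h(w)\geq\min(h(x),h(y))\qquad\text{and}\qquad d(x,w)\leq2\,d(x,y).
\]
\end{prop}
\begin{proof}[Proof \ref{prop:detour}]
Only finitely many simple paths are eligible. By continuity we may thus
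suppose $u$ orthogonal to no slope, and by rotation $u>0$. Orient every
train-track so that its slope is $e^{i\theta(t)}$ with $|\theta(t)|<\pi/2$.
Crossing it adds to $h$ the \emph{weight} $\artanh(u\cos\theta(t))$, a
positive decreasing function of $|\theta(t)|$.

Let $T(v,w)=\{t:v\in t^-,\,w\in t^+\}$, and write $v\preceq w$ when $T(w,v)$
is empty. This is a partial order, and $h$ then increases along a shortest
path from $v$ to $w$. So we may suppose $x$ and $y$ incomparable:
$a=\#T(y,x)\geq1$ and $b=\#T(x,y)\geq1$, with $a+b=d(x,y)$. The \emph{height}
$H(w)=\#T(x,w)-\#T(w,x)$ changes by $\pm1$ along each edge.

\emph{The path.} Start with a shortest path from $x$ to $y$. A \emph{valley}
is an inner vertex lower than its two neighbors on the path. Suppose $v$ is a
valley with $H(v)<b$. Let $\alpha_0,\ldots,\alpha_k$ be the consecutive edges
at $v$, all of positive real part, from one of these neighbors to the other.
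Replace the piece $v+\alpha_0,\,v,\,v+\alpha_k$ by
\[
v+\alpha_0,\quad v+\alpha_0+\alpha_1,\quad v+\alpha_1,\quad\ldots,\quad
v+\alpha_k .
\]
Any new valley is higher than $v$. Treating the lowest valleys first, we
reach in finitely many steps a path, possibly not simple, with no valley
lower than $b$. Each of its vertices $w$ has $H(w)\leq b+1$, and lies in
every $t^+$ which contains both $x$ and $y$. Hence
\begin{equation}\label{eq:incl}
T(w,x)\subset T(y,x),\qquad T(w,y)\subset T(x,y),
\end{equation}
and $d(x,w)=H(w)+2\,\#T(w,x)\leq b+1+2a\leq2\,d(x,y)$.

Take a minimal piece $w_0,\ldots,w_n$ of this path with $w_0\succeq x$ and
$w_n\succeq y$. Complete it by shortest paths from $x$ up to $w_0$ and from
$w_n$ down to $y$. On these two parts the bound on $h$ is clear, and the
bound on the distance holds for the same reasons as above. It remains to
bound $h(w)$ for $w=w_j$, $0<j<n$.

\emph{Counting.} By minimality, $X=T(w,x)$ and $Y=T(w,y)$ are non empty. We
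have $H(w)\geq b$: otherwise, descending along the path from $w$, we would
meet no valley and reach $x$ or $y$, giving $w\succeq x$ or $w\succeq y$. Let
$S=T(x,w)\cap T(y,w)$. Since $T(x,w)\setminus S\subset T(x,y)\setminus Y$, we
get from~\eqref{eq:incl}
\begin{equation}\label{eq:count}
\#S\geq(H(w)+\#X)-(b-\#Y)\geq\#X+\#Y .
\end{equation}
In particular $w$ is comparable to neither $x$ nor $y$.

\emph{Ordering.} Let $v,v'$ be incomparable. By Prop.~\ref{prop:half}, a line
through $0$ strictly separates the slopes of $T(v,v')$ from those of
$T(v',v)$. So the angles $\theta$ of the first set are either all larger or
all smaller than those of the second. Put $\sigma(v,v')=+1$ or $-1$
accordingly. This sign is antisymmetric. It does not change when $v'$ moves
to a neighbor still incomparable to $v$, since only one train-track is gained
or lost.

Along our path from $x$ to $w$, no vertex is comparable to $y$. For those
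between $x$ and $w_0$, this is because $x\not\preceq y$ and
$w_0\not\succeq y$. Thus $\sigma(y,w)=\sigma(y,x)$, and likewise
$\sigma(x,w)=\sigma(x,y)$. These signs are opposite, so up to changing
$\theta$ into $-\theta$,
\[
\max_X\theta<\min_S\theta\leq\max_S\theta<\min_Y\theta .
\]
By~\eqref{eq:count}, either at least $\#X$ elements of $S$ have
$\theta\leq0$, or at least $\#Y$ have $\theta\geq0$. In the first case each
of them outweighs every element of $X$, so $h(w)\geq h(x)$. In the second
case $h(w)\geq h(y)$.
\end{proof}

\subsection{The general bound}
We glue the $G_y$ into one function, giving most weight at $z$ to the
vertices $y$ where $|e_y(z)|$ is largest, and then take its $\dbar$
derivative. This is in the spirit of the explicit form of Ehrenpreis'
fundamental principle due to Berndtsson and Passare~\cite{BP}.

\begin{proof}[Proof \ref{th:growth} (i)]
Here $C$ denotes absolute constants, and the estimates are for $|z|\geq1/2$,
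$z\notin\T$. Put $K_n=4N_{5n}M_{5n}$. For $x,y\in B_n$, the path of
Prop.~\ref{prop:detour} stays in $B_{5n}$, and can be taken simple.
So~\eqref{eq:edge} gives
\begin{equation}\label{eq:GG}
|G_x-G_y|\leq K_n\left(|e_x|^{-1}+|e_y|^{-1}\right).
\end{equation}
For $n\geq1$, let $P_n\subset\T$ be the set of zeros and poles of the $e_y$,
$y\in B_n$, and $\delta_n=\dist(z,P_n)$. Using a spanning tree of $B_n$, we
see that $\#P_n\leq2N_n$ and that $P_n$ contains the poles of these $G_y$.
Define
\[
W_n^2=\sum_{y\in B_n}|e_y|^2,\qquad q_y=\frac{|e_y|^2}{W_n^2},\qquad
F_n=\sum_{y\in B_n}q_yG_y .
\]
Then $1=W_0\leq W_1\leq\cdots$, $F_0=0$ and $\sum q_y/|e_y|\leq N_n/W_n$.
From $|e_y'/e_y|\leq2n/\delta_n$ we get $|\dbar q_y|\leq4n\,q_y/\delta_n$.
Since $\sum q_y=1$, we have
$\dbar F_n=\sum_{y,y'}(\dbar q_y)\,q_{y'}(G_y-G_{y'})$.
Averaging~\eqref{eq:GG}, we obtain for $k\leq n$ and $x\in B_n$
\begin{equation}\label{eq:three}
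\begin{gathered}
|F_n-F_k|\leq\frac{2K_nN_n}{W_k},\qquad
|\dbar F_n|\leq\frac{8nK_nN_n}{\delta_nW_n},\\
|e_x(F_n-G_x)|\leq2K_nN_n .
\end{gathered}
\end{equation}

Let $\rho_n=(n^3K_nN_n^2)^{-1}\leq1/4$. Choose smooth $\phi_n:\C\to[0,1]$,
equal to $1$ where $\delta_n\leq\rho_n$ and to $0$ where
$\delta_n\geq2\rho_n$, with $|\nabla\phi_n|\leq C/\rho_n$. Set $\Phi_0=0$ and
$\Phi_n=\phi_nF_n+(1-\phi_n)\Phi_{n-1}$. This is a convex combination of
$F_0,\ldots,F_n$, smooth outside $P_n$ and supported in
$1/2\leq|z|\leq3/2$. We have
\begin{equation}\label{eq:rec}
\dbar\Phi_n=\phi_n\,\dbar F_n+(F_n-\Phi_{n-1})\,\dbar\phi_n
+(1-\phi_n)\,\dbar\Phi_{n-1}.
\end{equation}
By~\eqref{eq:three} and induction,
\[
|\dbar\Phi_n|\leq\omega:=C\sum_{k\geq1}\frac{kK_kN_k}{\delta_k}\,
\mathbf 1_{\{\delta_k\leq2\rho_k\}},
\]
and $\int\omega\,d^2z\leq C\sum kK_kN_k^2\rho_k=C\sum k^{-2}\leq C$.

Fix $x$ with $d=d(O,x)\geq1$, and let $n\geq d$. Where $\delta_d\geq\rho_d$
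we have $|e_x|\leq(1+2/\rho_d)^d$. Where $\delta_d<\rho_d$,
start~\eqref{eq:rec} from $\Phi_d=F_d$ instead. Only the $F_k$ with $k\geq d$
then occur, so $|\dbar\Phi_n|\leq\omega/W_d\leq\omega/|e_x|$. In both cases
\begin{equation}\label{eq:dom}
|e_x\,\dbar\Phi_n|\leq(3/\rho_d)^d\,\omega .
\end{equation}

The function $e_x(\Phi_n-G_x)$ is smooth outside $P_n$, bounded near $P_n$
by~\eqref{eq:three}, and equal to $-e_xG_x$ on $|z|=2$. Stokes' formula
and~\eqref{eq:res} give
\[
f(x)=f(O)-\frac1\pi\int e_x\,\dbar\Phi_n\,d^2z ,
\]
and this holds for $x=O$ too. As $\rho_n\to0$, the sequence $\Phi_n$ is
eventually constant on each compact subset of $\C\setminus\T$. Let $\Phi$ be
its limit. By~\eqref{eq:dom} and dominated convergence, the formula holds
with $\Phi$ in place of $\Phi_n$. Apply Lemma~\ref{lem:wolff}, and write the
constant term as $f(O)\,e_x(\infty)$. Finally
$3/\rho_d=12\,d^3N_d^2N_{5d}M_{5d}\leq N_{5d}^7M_{5d}$, because
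$N_{5d}\geq\max(12,d)$.
\end{proof}

\subsection{Small type}
The function $G$ of~\eqref{eq:contour} will be a Borel transform of $f$,
obtained by sending $x$ to infinity in $G_x$. Since rhombi can be arbitrarily
thin, we integrate along their diagonals. Monotone paths of diagonals are
used for Kenyon's kernels in~\cite[App.~A]{CS}.

Let $Q=(v,w,v',w')$ be a rhombus with sides $\alpha,\beta$ at $v$, and
$z\neq0,\pm\alpha,\pm\beta$. The mean value theorem for $\artanh$, between
$\langle u,-\beta\rangle$ and $\langle u,\alpha\rangle$, gives
\begin{equation}\label{eq:diag}
h(v')-h(v)=\kappa\,\langle u,v'-v\rangle,\qquad
1\leq\kappa\leq\max_{\gamma=\alpha,\beta}\frac1{1-\langle u,\gamma\rangle^2}.
\end{equation}
For $z\notin\T$, extend $h$ affinely to each rhombus. The diagonals being
orthogonal, \eqref{eq:diag} yields
\begin{equation}\label{eq:grad}
|\nabla h|\leq(1-|u|^2)^{-1},\qquad\langle\nabla h,u\rangle\geq|u|^2 .
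\end{equation}

\begin{lemma}\label{lem:incr}
Let $\psi$ be the angle between $z$ and $v'-v$, and
$\Delta^2=(|z|-1/|z|)^2+4\cos^2\psi$. Then
\[
|z|\,|G_{v'}-G_v|\leq\Bigl(\sqrt2+\frac2\Delta\Bigr)\,|v'-v|\;
\max_Q|f|\;\max\bigl(e^{-h(v)},e^{-h(v')}\bigr).
\]
\end{lemma}
\begin{proof}[Proof \ref{lem:incr}]
Put $g=1/e$. Since $g_wg_{w'}=g_vg_{v'}$, we may suppose
$|g_w|\leq\max(|g_v|,|g_{v'}|)$. By~\eqref{eq:edge},
\[
2z(G_{v'}-G_v)=(g_w+g_{v'})(f(v')-f(v))+(g_{v'}-g_v)(f(v)-f(w)).
\]
One diagonal has length at least $\sqrt2$, so~\eqref{eq:CR} gives
$|f(v')-f(v)|\leq\sqrt2\,|v'-v|\max_Q|f|$. For the second term, use
$(g_v-g_{v'})(z+\alpha\beta/z)=(g_v+g_{v'})(\alpha+\beta)$ and
$|z+\alpha\beta/z|=\Delta$.
\end{proof}

Let $\Gamma$ and $\Gamma^*$ be the two color classes of the bipartite graph
$\diamondsuit$.

\begin{lemma}\label{lem:ext}
A function $\varphi$ on $\Gamma$ has a continuous piece-wise affine extension
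to the plane with $|\nabla\varphi(\xi)|\leq(1+\pi)K$, where $K$ is the
largest quotient $|\varphi(v')-\varphi(v)|/|v'-v|$ over the diagonals with
both ends in $\Gamma$ and within distance $2$ of $\xi$.
\end{lemma}
\begin{proof}[Proof \ref{lem:ext}]
Let $v_j$ be the successive neighbors of $w\in\Gamma^*$. The triangles
$(w,v_j,v_{j+1})$, for all $w$, tile the plane. Call $\pi-\epsilon_j$ their
angles at $w$, numbered so that $\epsilon_1$ is the smallest. Put
$\mu_j=\frac12(\varphi(v_j)+\varphi(v_{j+1}))$ and $\varphi(w)=\mu_1$, and
interpolate affinely. The derivative along each base is at most $K$. For
$j\neq1$, the angles other than the first and the $j$-th add up to
$\epsilon_1+\epsilon_j$. Hence
$|\mu_j-\mu_1|\leq\frac12K(\epsilon_1+\epsilon_j)\leq K\epsilon_j$. The
altitude of the $j$-th triangle is $\sin(\epsilon_j/2)\geq\epsilon_j/\pi$, so
the derivative along it is at most $\pi K$.
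\end{proof}

\begin{proof}[Proof \ref{th:growth} (ii)]
Choose $0<\tau<1$ with $|f(x)|\leq Ce^{\tau|x|}$, and let
$\Omega=\{z:\tau<|u|<1\}$. By~\eqref{eq:grad}, $h(\xi)\geq|u||\xi|$ on the
ray $\R_+z$, and $h$ is Lipschitz. So each point of $\Omega$ has a
neighborhood $U$, contained in an open convex cone, such that
$h(\xi)\geq(\tau+\epsilon)|\xi|$ for $z\in U$ and $\xi$ in the cone, with
$\epsilon>0$. By the two lemmas, $v\mapsto G_v(z)$ extends from either color
class with gradient $O(e^{-\epsilon|\xi|})$ in the cone. It therefore
converges at infinity in the cone, uniformly for $z\in U$.
By~\eqref{eq:edge} the two colors give the same limit. Thus
\[
G(z)=\lim G_v(z),\qquad v\to\infty,\quad v/|v|\to z/|z|,
\]
is holomorphic on $\Omega$.

Let $\rho>1$ be such that $\tau'=2\rho/(1+\rho^2)>\tau$, and let $\mathcal A$
be the annulus $1/\rho\leq|z|\leq\rho$, where $|u|\geq\tau'$. Fix a vertex
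$x$, say in $\Gamma$; constants may now depend on $x$. The diagonals joining
vertices of $\Gamma^*$ cut the plane into convex cells, one around each
vertex of $\Gamma$. Choose $\eta>0$ such that the disc of radius $\eta$ about
$x$ lies in its cell.

Let $p\in\T$ not be a slope. For almost every $\beta\in(-\eta,\eta)$, the ray
$x+i\beta p+\R_+p$ avoids $\Gamma^*$, and passes through the cells of
vertices $v_0=x,v_1,\ldots$ These stay within distance $1$ of the ray. The
side crossed after the cell of $v_j$ is the perpendicular bisector of the
diagonal $v_jv_{j+1}$, so $\langle p,v_{j+1}-v_j\rangle>0$.
By~\eqref{eq:diag},
\[
h(v_j)-h(x)\geq|u|\,|v_j|-C\qquad\text{for }z\in I_p:=\mathcal A\cap\R_+p .
\]
A given rhombus $Q$ is used only for a set of $\beta$ of measure at most
$|w'-w||\cos\psi|$. In Lemma~\ref{lem:incr} we have
$\sqrt2+2/\Delta\leq3/|\cos\psi|$, and $|v'-v||w'-w|=2\Area(Q)$. Therefore
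\begin{equation}\label{eq:area}
\int_{-\eta}^{\eta}\sum_j\sup_{I_p}|z\,e_x(G_{v_{j+1}}-G_{v_j})|\,d\beta
\leq C\sum_Q\Area(Q)\max_Q|f|\;e^{-\tau'\dist(0,Q)} .
\end{equation}
The right hand side is finite and independent of $p$. So for a suitable
$\beta$, the series $\sum_je_x(G_{v_{j+1}}-G_{v_j})$ converges uniformly on
$I_p$, with a bound independent of $p$. Outside $\T$ its sum is $e_x(G-G_x)$.

This holomorphic function is thus bounded on $\mathcal A\setminus\T$, and its
radial limits from the two sides of $\T$ agree outside a countable set. By
Cauchy's theorem and dominated convergence, its integrals over $|z|=\rho$ and
$|z|=1/\rho$ are equal. With~\eqref{eq:res}, this is~\eqref{eq:contour}.

Average~\eqref{eq:contour} over $\rho$ against a continuous bump function,
and apply Lemma~\ref{lem:wolff}. The density is supported in a compact subset
of $\Omega$, where $|e_x|\leq e^{C|x|}$ uniformly in $x$,
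by~\eqref{eq:grad}. So the majorant has finite type.
\end{proof}

\subsection{Sharpness}
Both examples have the combinatorics of the square lattice. All the rows have
edge vector $i$. To the left of $O$ the columns have edge vector $1$. To the
right they come in blocks $j=1,2,\ldots$, the $j$-th block being
\[
\underbrace{a_j,\bar a_j,\ldots,a_j,\bar a_j}_{k_j\text{ pairs}},\quad
\underbrace{\gamma_j,\ldots,\gamma_j}_{l_j\text{ times}} .
\]
Here $a_j\in\T$ has real part $\eta_j\in(0,1/4]$, and the $\gamma_j\in\T$ are
distinct, tend to $1$, and satisfy $|\gamma_j-1|\leq1/2$. We call
\emph{special} the columns of the $\gamma_j$. Let $y_j$ and $x_j$ be the
vertices, in the row of $O$, where the run of $\gamma_j$ begins and ends.

\begin{lemma}\label{lem:lower}
Let $L$ be a linear form on $R$ with
$\Theta_j:=|L(1/(z-\gamma_j))|\to\infty$. Suppose that
$L(e_x)=\int e_x\,d\mu$ for a complex measure $\mu$, with
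$A(x)=\int|e_x|\,d|\mu|$ finite for all $x$. Then
$A(x_j)\geq(\Theta_j/C)^{l_j}$ for large $j$.
\end{lemma}
\begin{proof}[Proof \ref{lem:lower}]
Let $D=\{|z-1|\leq1/2\}$. By Prop.~\ref{prop:span}, $\mu$ represents $L$ on
all of $R$. Its mass is finite, so
$\int_D|z-\gamma_j|^{-1}d|\mu|\geq\Theta_j/2$ for large $j$. On $D$, each
pair contributes a factor of modulus at least $1$ to $e_{x_j}$,
by~\eqref{eq:diag}, and $|z+\gamma_k|\geq1\geq|z-\gamma_k|$ for all $k$.
Hence $|e_{x_j}|\geq|z-\gamma_j|^{-l_j}$ on $D$. H\"older's inequality gives
$A(x_j)\geq A(O)^{1-l_j}(\Theta_j/2)^{l_j}$.
\end{proof}

\begin{proof}[Proof \ref{th:growth} (iii)]
\emph{The exponent.} Fix $\epsilon\in(0,1)$ with $1+6\epsilon\leq\tau$. Take
$\eta_j=\eta$ constant, with $\artanh\eta<(1+\epsilon)\eta$, so that the
angles are bounded below. Choose $\rho\leq1/2$ so small that, for
$|z-1|\leq\rho$, each pair adds at most $(1+\epsilon)2\eta$ to $h$ and each
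row changes $h$ by at most $\epsilon$. Take $|\gamma_j-1|\leq\rho/2$. On the
circle $|z-1|=\rho$, a special column then adds at most $\log(6/\rho)$. Put
$l_j=\lfloor2\eta\epsilon\,k_j/\log(6/\rho)\rfloor$, the large integers $k_j$
being chosen below. With $X_j=\Re y_j\geq1$, define
\[
L(r)=\sum_j\frac{\exp((1+2\epsilon)X_j^s)}{2\pi i}
\oint_{|z-1|=\rho}\frac{r(z)}{e_{y_j}(z)}\,dz,\qquad f(x)=L(e_x).
\]
Let $X=\Re x$. When $X\leq X_j$, the quotient $e_x/e_{y_j}$ is holomorphic in
the disc. So the sum is finite on $R$, and $f(x)=0$ if $X\leq0$. If $X>0$,
there are at most $\epsilon X/\log(6/\rho)$ special columns, and at most
$2|x|+1$ rows, between $O$ and $x$. Since $X-X_j\leq X^s-X_j^s$ when $X>X_j$,
\[
|f(x)|\leq C\sum_{X_j<X}
e^{(1+2\epsilon)X_j^s+(1+\epsilon)(X-X_j)+3\epsilon|x|}
\leq C e^{\tau|x|^s}.
\]
On the other hand
\[
L\Bigl(\frac1{z-\gamma_J}\Bigr)=\sum_{j\leq J}
\frac{\exp((1+2\epsilon)X_j^s)}{e_{y_j}(\gamma_J)} .
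\]
The terms $j<J$ do not depend on $k_J$. The last one has modulus at least
$c_J\exp(\epsilon X_J^s)$, with $c_J>0$ independent of $k_J$. Choose $k_J$
inductively, larger than the number of columns in the previous blocks, and so
large that $\Theta_J\geq\exp(\epsilon X_J^s/2)$. Then $k_J$, $l_J$, $X_J$ and
$d(O,x_J)$ are comparable, and Lemma~\ref{lem:lower} gives
$\log A(x_J)\geq c\,d(O,x_J)^{s+1}$ for large $J$.

\emph{The threshold.} Take $\eta_j=1/(4j)$, $k_j=2j\,2^j$,
$l_j=\lceil2^j/j\rceil$ and $\gamma_j=\exp(i/(2j^3))$. The pairs of the
$j$-th block have total width $2^j$. Put
\[
g(z)=\exp\frac{i}{z-1},\qquad L(r)=\Res_1(rg),\qquad f(x)=L(e_x).
\]
Let $2^J\leq|x|<2^{J+1}$. No $\gamma_j$ with $j>J$ is a pole of $e_x$, so we
compute the residue on the circle $|z-1|=\rho$, where $\rho=|\gamma_J-1|/2$
is comparable to $J^{-3}$. There $\log|g|=O(J^3)$. The $O(2^J/J)$ special
columns add $O(\log J)$ each to $h(x)$, and the $O(|x|)$ rows add $O(\rho)$
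each. Columns to the left of $O$ contribute negatively, and an unpaired
column contributes $O(1)$. By~\eqref{eq:diag}, a pair of the $j$-th block
adds at most $2\eta_j/(1-(\eta_j+2\rho)^2)$, so the pairs add at most
\[
|x|+O\Bigl(\sum_{j\leq J+1}2^j(\eta_j+\rho)^2\Bigr)=|x|+o(|x|).
\]
Hence $f$ has type at most $1$.

By the residue theorem $L(1/(z-\gamma_j))=1-g(\gamma_j)$, and
$\log|g(\gamma_j)|=\frac12\cot(1/(4j^3))\sim2j^3$. Lemma~\ref{lem:lower}
gives $\log A(x_j)\geq c\,j^22^j$ for large $j$, whereas
$|x_j|\leq d(O,x_j)=O(j\,2^j)$. By (ii), the type of $f$ is then exactly~$1$.
\end{proof}

\appendix
\section{Additional properties}
\subsection{Kenyon's operator}
A bipartite isoradial graph with non degenerate rhombi~\cite{Ken} is a tiling
in which each rhombus $(w,x,b,y)$ has a white vertex $w$, a black vertex $b$
and two dual vertices $x,y$. A function $F$ on the black vertices is
\emph{discrete analytic} if $\sum F(b)(y-x)=0$, summed over the positively
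oriented rhombi around each white vertex.

Orient the edges from white to dual and from dual to black, and take $O$
dual. Kenyon's special functions are defined by $\varphi_O=1$ and
$\varphi_{v'}=\varphi_v/(z-\alpha)$ along an oriented edge of vector
$\alpha$. Another base point multiplies them all by the same factor, which
does not affect the next statement.

\begin{prop}\label{prop:kenyon}
Every discrete analytic function is an absolutely convergent series
$F(b)=\sum_jc_j\,\varphi_b(z_j)$, with $z_j\in\C\setminus\T$.
\end{prop}
\begin{proof}[Proof \ref{prop:kenyon}]
The equation provides a function $f$ on the dual vertices with $f(O)=0$ and
$f(y)-f(x)=F(b)(y-x)$ on each rhombus. There we also have
\[
\varphi_y-\varphi_x=(y-x)\,\varphi_b,\qquad
1/\varphi_x-1/\varphi_y=(y-x)/\varphi_w .
\]
By the second identity, the rules
\[
G_O=0,\qquad G_x-G_w=f(x)/\varphi_w,\qquad G_b-G_x=F(b)/\varphi_x
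\]
are consistent around each rhombus. At infinity $\varphi_w\sim z$ and
$\varphi_x\to1$, so $f(x)=\sum_p\Res_p(\varphi_xG_x)$ for every dual $x$, as
in~\eqref{eq:res}.

Let $\ell'_p(v)$ be the order of the pole of $\varphi_v$ at $p$. Along an
edge, the increment of $G$ vanishes at $p$ to order at least the smaller of
the two values of $\ell'_p$. By Prop.~\ref{prop:half}, $\ell'_p$ is constant
on each level of $\ell_p$, and it increases by $0$ or $1$ from one level to
the next. So the sets $\{\ell'_p\geq k\}$ are connected. The proof of
Prop.~\ref{prop:dual} now gives a linear form $L$, on the space $R$ defined
by $m=\infty$ on all the slopes, with $f(x)=L(\varphi_x)$. By the first
identity $F(b)=L(\varphi_b)$. Apply Prop.~\ref{prop:moment}.
\end{proof}

\subsection{Polynomials}
The discrete monomials $Z^{:k:}$ are given by
$e_x(z)=\sum_kZ^{:k:}(x)\,(2/z)^k/k!$ for $|z|>1$, see~\cite{M}. Polynomials
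and exponentials therefore satisfy the same finite linear relations, and have
the same closed span. By Theorem~\ref{th:main}, polynomials are dense exactly
on convex maps.

The \emph{dual} of $f$ is $f^\dag=\varepsilon\bar f$, where
$\varepsilon=\pm1$ according to the color. Since
$e_x(z)=\varepsilon(x)\,\overline{e_x(1/\bar z)}$, the Taylor coefficients of
$e_x$ at $0$ are multiples of the duals of the monomials.

\begin{prop}\label{prop:liouville}
On any tiling, a discrete holomorphic function with $|f(x)|\leq C(1+|x|)^k$
is the sum of a discrete polynomial and of the dual of a discrete polynomial.
\end{prop}
\begin{proof}[Proof \ref{prop:liouville}]
In the proof of Theorem~\ref{th:growth} (ii), $\tau$ can be taken arbitrarily
small. So $G$ is holomorphic for $z\notin\T\cup\{0,\infty\}$,
and~\eqref{eq:contour} holds for all $\rho>1$. The constant
in~\eqref{eq:area} does not depend on $\rho$. With $x=O$ and $\tau'=|u|$, we
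get $|z\,G(z)|\leq C|u|^{-k-2}$. Hence $G$ has at most poles at $0$ and
$\infty$, and~\eqref{eq:contour} involves only finitely many Taylor
coefficients of $e_x$ at these two points.
\end{proof}

\end{document}
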